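# How long does the unitary-invariant complexity grow? A sharp Lyapunov law and linear growth beyond the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitary-invariant complexity $-\ln|\langle\psi_1|\psi_2\rangle|^2$ has been argued to grow as $\lambda t$ in chaotic systems until the log time barrier $L/2\lambda$, where $L=\ln(1/\hbar)$. We prove growth laws that last longer. i) Along any bounded Lyapunov-regular orbit of a smooth system with $d$ degrees of freedom, the complexity of a wave packet relative to its classically transported copy is an explicit function of the stability matrix, up to $O(\hbar^{1/2-\epsilon})$. Its slope is the sum $\Lambda$ of the positive Lyapunov exponents. The law holds until twice the barrier and needs no hyperbolicity assumption. ii) This time cannot be improved in general. iii) If arbitrarily weak random kicks are added to any smooth periodic kicked potential, the same law survives until $dL/\Lambda$. The complexity has then reached the value $dL$ typical of a random state, and at any later time it is unlikely to lie below this value at leading order.

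## 1 Introduction

Complexity entered gravitational physics through the complexity-volume and complexity-action conjectures [2,3]. They suggest that the complexity of a chaotic system grows linearly until it is as large as that of a typical state, and then remains large [4]. Any definition of complexity can be tested against this picture.

Yang, An, Niu, Zhang and Kim [1] used unitary invariance and extensivity to single out

$$\mathcal C(|\psi_1\rangle,|\psi_2\rangle)=-\ln|\langle\psi_1|\psi_2\rangle|^2 .\tag{1.1}$$

Their main dynamical result is that a wave packet in a chaotic potential obeys

$$\mathcal C(t)=\lambda t+\cdots\quad\text{for}\quad t\lesssim t_{cl}=\frac{L}{2\lambda},\qquad L:=\ln(1/\hbar),\tag{1.2}$$

and that linear growth generally stops at $t_{cl}$. The derivation keeps the leading Van Vleck term, excludes conjugate points and does not estimate the error.

Several related results are known. Heller found the Lyapunov decay of recurrences on a periodic orbit in the linearized approximation [5]. The sum of the positive exponents also governs entropy production [6], as has been proved for quadratic Hamiltonians [7]. For general nonlinear systems, the expansion of Combescure and Robert controls a coherent state until $L/6\lambda_1$, where $\lambda_1$ is the largest exponent [8,9].

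Longer times have required special geometry. De Bièvre and Robert treated unstable equilibria in one dimension [10]. Taboada recently reached $L/2\lambda_1$ near a normally hyperbolic invariant manifold, and later times when the escaping part of the state never returns [11]. For Anosov maps of the two-torus, Faure proved the trace formula up to any multiple of $L$ [12]. That formula is a sum over exponentially many orbits, and it leaves the size of their interference open.

Our first aim is a rigorous law along typical orbits of general systems, including those with mixed phase space, conjugate points or vanishing exponents. We prove

$$\mathcal C(t)=\sum_{i=1}^d\ln\cosh s_i(t)+O(\hbar^{1/2-\epsilon}),\qquad t\le(1-\epsilon)\frac{L}{\lambda_1},\tag{1.3}$$

where $e^{\pm s_i(t)}$ are the singular values of the stability matrix. The sum equals $\Lambda t+o(t)$ with $\Lambda=\lambda_1+\dots+\lambda_d$. Nothing happens at $t_{cl}$. In the hyperbolic settings of [11,12] one expects (1.3) to follow from those works as well; here no such structure is used.

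Our second aim is to show that $L/\lambda_1$ is optimal in this generality.

Our third and principal aim is to pass that limit. For weakly randomized kicked systems we bound the interference of all other orbits, and extend linear growth to

$$t\le(1-\epsilon)\,\frac{dL}{\Lambda}.\tag{1.4}$$

This time is set by the mean exponent instead of the largest one. It exceeds both usual versions of the Ehrenfest time, $L/2\lambda_1$ and $L/\lambda_1$, unless all exponents coincide. We know of no earlier proof of such a law for nonlinear dynamics.

Three ideas are borrowed. Propagating half of the time forward and half backward is familiar from [13,14]. Confining the evolution to a tube is the idea behind hyperbolic dispersion estimates [14,15], which give upper bounds, whereas we need asymptotics with a relative error. Averaging amplitudes over perturbations of the Hamiltonian appears in [16,17].

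Section 2 fixes the setting and section 3 states the results. Section 4 computes the amplitude of a single orbit. Sections 5 and 6 contain the proofs of the theorems, followed by comments in section 7 and conclusions in section 8.

## 2 Review on the complexity of a wave packet

### 2.1 Which reference state?

Let $H=p^2/2+V(x,t)$ act on $L^2(\mathbb R^d)$, with propagator $U(t)$. For $u=(q,p)\in\mathbb R^{2d}$, the coherent state is $|u\rangle=\hat T(u)|0\rangle$. Here $\hat T$ is the Weyl translation and $\langle x|0\rangle=(\pi\hbar)^{-d/4}e^{-x^2/2\hbar}$.

Let $z_t=(q_t,p_t)$ be a classical orbit. At a fixed time with $z_t\ne z_0$, the overlap $\langle z_0|U(t)|z_0\rangle$ is smaller than every power of $\hbar$, simply because the packet has moved. So (1.2) presupposes an orbit that returns to its starting point. To treat all orbits together we set

$$\mathcal C(t):=-\ln|\langle z_t|U(t)|z_0\rangle|^2 .\tag{2.1}$$

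This is the quantity of [1] whenever $z_t=z_0$.

For any orbit, it is also the quantity of [1] in the co-moving frame. Indeed, $\tilde U(t)=\hat T(z_t)^\dagger U(t)\hat T(z_0)$ is, up to a phase which we drop, the propagator for the potential

$$\tilde V(x,t)=V(q_t+x,t)-V(q_t,t)-x\cdot\nabla V(q_t,t).\tag{2.2}$$

Hence $\mathcal C(t)=-\ln|A(t)|^2$ with $A(t):=\langle0|\tilde U(t)|0\rangle$.

### 2.2 Systems and orbits

We allow two classes of systems.

* **Smooth systems.** $V$ is smooth, each of its $x$-derivatives is polynomially bounded uniformly in $t$, and the unitary propagator exists. The position $q_t$ is bounded for $t\ge0$. Every confining polynomial potential qualifies.
* **Kicked systems.** Time is an integer and step $j$ is $e^{-i\hat p^2/2\hbar}e^{-iV_j(\hat x)/\hbar}$. Each derivative of $V_j$ of order at least two is bounded uniformly in $x$ and $j$.

Let $M(t)=\partial z_t/\partial z_0$. The orbit is *regular* if

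$$M(t)=Q_te^{tD}Q_0^{-1},\qquad \ln\|Q_t^{\pm1}\|=o(t),\tag{2.3}$$

where $D=\mathrm{diag}(\lambda_1,\dots,\lambda_d,-\lambda_1,\dots,-\lambda_d)$ and $\lambda_1\ge\dots\ge\lambda_d\ge0$.

This is Lyapunov regularity. One takes as columns of $Q_0$ a basis realizing the exponents, and the bound on $Q_t^{-1}$ follows because $\det Q_t$ is constant. All equilibria and periodic orbits are regular. By Oseledets' theorem [18], so is almost every orbit for any compactly supported invariant probability measure. We write $\Lambda=\sum_i\lambda_i$, and $\lambda_*$ for the smallest positive exponent, with $\lambda_*=0$ if there is none.

### 2.3 The linearized complexity

Let $\hat M(t)$ be the propagator for the quadratic part of $\tilde V$. It transports Wigner functions by $M=M(t)$, so a Gaussian integral gives

$$|\langle v|\hat M|u\rangle|^2=e^{-G}\exp\!\Big[-\tfrac1\hbar(v-Mu)^T(1+MM^T)^{-1}(v-Mu)\Big],\tag{2.4}$$

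$$G(t)=\tfrac12\ln\det\frac{1+MM^T}{2}=\sum_{i=1}^d\ln\cosh s_i(t).\tag{2.5}$$

Put $A_0(t)=\langle0|\hat M(t)|0\rangle$, so that $|A_0|^2=e^{-G}$. By (2.3), $G(t)=\Lambda t+o(t)$. For the inverted oscillator $V=-x^2/2$, which is the toy model of [1], $A_0(t)=(\cosh t)^{-1/2}$.

In a nonlinear system, $\hat M(t)|0\rangle$ generally stops approximating the true state at $L/6\lambda_1$. Moreover $A_0$ becomes as small as a power of $\hbar$, so a small error in norm would not determine $\mathcal C$.

## 3 Linear growth in nonlinear systems

Throughout, $0<\epsilon<1/4$, and $\hbar\to0$ with the classical system fixed.

**Theorem 1.** *Let the orbit be regular, and let $\tau>0$ satisfy $\tau\lambda_1<1$. Uniformly for $0\le t\le\tau L$,*

$$A(t)=A_0(t)\big[1+O(\hbar^{1/2-\epsilon})\big],\qquad \mathcal C(t)=G(t)+O(\hbar^{1/2-\epsilon}).\tag{3.1}$$

The constant $1$ in the condition $\tau\lambda_1<1$ is sharp.

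**Theorem 2.** *Let $d=1$. Let $V$ be smooth and even, equal to $-x^2/2$ for $|x|\le1$ and to $x^2$ for large $|x|$, with exactly one zero on $x>0$, which is simple. Take $z_t=0$, so that $\lambda_1=1$. For any $0<\tau'<1<\tau$ and all small $\hbar$,*

$$\min_{\tau'L\le t\le\tau L}\mathcal C(t)\le3\ln L .\tag{3.2}$$

In this double well the complexity climbs to about $L$ and then collapses. Adding $d-1$ decoupled oscillators of unit frequency gives the same example in every dimension.

Weak disorder prevents the collapse. Let $V_0$ be any smooth potential that is $2\pi$-periodic in each coordinate, and consider the kicks

$$V_j(x)=V_0(x)+\sum_{k\in\mathcal K}\big(\alpha_{jk}\cos k\!\cdot\! x+\beta_{jk}\sin k\!\cdot\! x\big),\qquad \mathcal K=\{e_i\}\cup\{e_i-e_l\}_{i<l}.\tag{3.3}$$

The pairs $(\alpha_{jk},\beta_{jk})$ are independent and uniform in the disc of radius $\sigma$ about the origin. The strength $\sigma>0$ is fixed but arbitrarily small. The point $z_0$ is independent of the kicks and uniform in $[0,2\pi)^{2d}$. The classical maps preserve volume on the torus, so by Oseledets' theorem the orbit is almost surely regular.

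**Theorem 3.** *For the system (3.3) the following hold.*

*(a) For every $\tau>0$, with probability tending to one, all integers $0\le t\le\tau L$ satisfy*

$$|A(t)-A_0(t)|\le\hbar^{1/2-\epsilon}|A_0(t)|+\hbar^{d/2-\epsilon}.\tag{3.4}$$

*(b) If $\Lambda>0$ almost surely, then in probability*

$$\max_{t\le(1-\epsilon)dL/\Lambda}|\mathcal C(t)-G(t)|\to0 .\tag{3.5}$$

*(c) If $\Lambda>0$ almost surely, then*

$$\sup_{t\in\mathbb N}\ \mathbb P\big[\mathcal C(t)<\min(\Lambda t,dL)-\epsilon L\big]\to0 .\tag{3.6}$$

*(d) For $V_0=0$ and any $\sigma>0$, one has $\lambda_1>\dots>\lambda_d>0$. So (b) and (c) apply, and $dL/\Lambda>L/\lambda_1$ for every $d\ge2$.*

A phase-space region of unit volume holds of order $\hbar^{-d}$ states, and two random states in it have complexity close to $dL$. Part (b) thus follows the linear growth all the way to the random-state value.

## 4 The amplitude of a single orbit

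Fix any $\tau>0$ and $0<\delta<1/4$, and let $0<\gamma<1/2-2\delta$ be small. We use the two lengths

$$\eta=\hbar^{\delta},\qquad r=\hbar^{1/2-\gamma}\ll\eta^2 .$$

We write $B(R)$ for the ball of radius $R$ about $0\in\mathbb R^{2d}$. The letters $C,c$ denote positive constants independent of $\hbar$. A quantity is *negligible* if it is $O(\hbar^N)$ for every $N$, uniformly in the times and points considered.

### 4.1 One time step

For $t\le\tau L$ put $n=\lceil t\rceil$ and $t_j=\min(j,t)$. In the co-moving frame, let $U_j$ and $f_j$ be the quantum and classical evolutions from $t_{j-1}$ to $t_j$. Let $\hat M_j$ and $M_j$ be their linearizations. Products are written $U_{ba}=U_b\cdots U_{a+1}$, with $U_{aa}=1$, and similarly for other operators.

There is $c_0>0$ such that, for $|u|\le c_0$ and all $j$,

$$\|M_j^{\pm1}\|\le C,\qquad|f_j^{\pm1}(u)-M_j^{\pm1}u|\le C|u|^2,\tag{4.1}$$

$$\|(U_j-\hat M_j)|u\rangle\|\le C\hbar^{-1}(|u|+\sqrt\hbar)^3 .\tag{4.2}$$

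The second bound is Duhamel's formula, with the cubic Taylor remainder of $\tilde V$ acting on a Gaussian.

We also use the finite-time propagation theorem [8,9]. For each $N$, the vector $U_j^{\pm1}|u\rangle$ equals, up to $O(\hbar^N)$ in norm, the translate by $f_j^{\pm1}(u)$ of a function $\hbar^{-d/4}\varphi(x/\sqrt\hbar)$. Here $\varphi$ is a polynomial times a Gaussian and lies in a bounded subset of Schwartz space. The constants depend only on the bounds on $\tilde V$, so they are uniform in $j$ and in $|u|\le c_0$. For a kick, this is Taylor's formula in the exponent.

Let $d\mu=du/(2\pi\hbar)^d$. It follows that for $(X,f)=(U_j^{\pm1},f_j^{\pm1})$ and $|u|\le c_0$,

$$\int_{|v-f(u)|>r}|\langle v|X|u\rangle|^2\,d\mu(v)\quad\text{is negligible}.\tag{4.3}$$

By (2.4), the same holds for $(\hat M_j,M_j)$ and $(1,\mathrm{id})$, for every $u$.

For a set $S\subset\mathbb R^{2d}$ define

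$$\Pi_S=\int_S|u\rangle\langle u|\,d\mu(u),\qquad 0\le\Pi_S\le1,\qquad\Pi_S+\Pi_{S^c}=1 .$$

A vector $\psi$ of norm at most one *lives on* $S$ if its tail $\big(\int_{S^c}|\langle u|\psi\rangle|^2d\mu\big)^{1/2}$ is negligible. The map $\psi\mapsto\langle u|\psi\rangle$ is an isometry into $L^2(d\mu)$. So in this case $\Pi_S\psi-\psi$ is negligible, and vectors living on disjoint sets have negligible overlap.

**Lemma 1.** *Let $\psi$ live on $S\subset B(\hbar^{-C})$, let $S'$ be measurable, and let $(X,f)$ be one of the pairs above. If $X=U_j^{\pm1}$, assume $S\cap S'\subset B(c_0)$. Then $X\Pi_{S'}\psi$ lives on the $r$-neighbourhood of $f(S\cap S')$. This statement may be iterated $O(L)$ times.*

*Proof.* The norm of $X\Pi_{S'\setminus S}\psi$ is at most the tail of $\psi$. What remains is $\int_{S\cap S'}X|u\rangle\langle u|\psi\rangle\,d\mu$. By (4.3), its tail is at most $\mu(S)$ times a negligible quantity, and $\mu(S)$ is bounded by a power of $1/\hbar$. Each application therefore adds a uniformly negligible amount to the tail. ∎

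### 4.2 A classical estimate

Define the evolution confined to a tube around the orbit by

$$P=\Pi_{B(\eta)},\qquad W_j=U_jP .$$

Call a sequence $u_a,\dots,u_b$ a *chain* if

$$|u_j-M_ju_{j-1}|\le C(\eta|u_{j-1}|+r),\qquad a<j\le b .\tag{4.4}$$

Apply to $|u\rangle$ a product in which step $j$ is either $W_j$ or $\hat M_j$. By Lemma 1 and (4.1), the result lives on the endpoints of chains that start within $r$ of $u$. If a factor $\Pi_S$ is inserted at time $j$, only chains with $u_j\in S$ remain, at the cost of one more displacement by $r$.

The next lemma says that a chain with small ends is small throughout.

**Lemma 2.** *For a regular orbit and $0\le a\le j\le b\le n$, every chain satisfies*

$$|u_j|\le\hbar^{-o(1)}\nu_j,\qquad \nu_j:=r+|u_a|+e^{-\lambda_*(t_b-t_j)}|u_b| ,\tag{4.5}$$

*with $o(1)$ uniform in the chain and the times.*

*Proof.* By (2.3), $\kappa:=\max_{t\le\tau L}\|Q_t^{\pm1}\|=\hbar^{-o(1)}$. Put $\rho=\max_j|u_j|/\nu_j$ and $y_j=Q_{t_j}^{-1}u_j$. Since $\nu_j$ is nondecreasing,

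$$y_l=e^{(t_l-t_{l-1})D}y_{l-1}+g_l,\qquad |g_l|\le C\kappa(\eta|u_{l-1}|+r)\le C\kappa(1+\eta\rho)\nu_l .\tag{4.6}$$

Consider one component, with exponent $\chi$. If $\chi\le0$ we solve from the left end:

$$y_j=e^{\chi(t_j-t_a)}y_a+\sum_{a<l\le j}e^{\chi(t_j-t_l)}g_l .$$

If $\chi>0$ we solve from the right end:

$$y_j=e^{-\chi(t_b-t_j)}y_b-\sum_{j<l\le b}e^{-\chi(t_l-t_j)}g_l .$$

In the first sum $\nu_l\le\nu_j$. In the second $e^{-\chi(t_l-t_j)}\nu_l\le\nu_j$, because $\chi\ge\lambda_*$. Hence $\rho\le CL\kappa^2(1+\eta\rho)$. Since $L\kappa^2\eta\to0$, we obtain $\rho\le2CL\kappa^2=\hbar^{-o(1)}$. ∎

### 4.3 Linearization with a relative error

By (2.3), $M_{ba}=Q_{t_b}e^{(t_b-t_a)D}Q_{t_a}^{-1}$. Its singular values are those of $e^{(t_b-t_a)D}$ up to factors $\kappa^{\pm2}$. Thus (2.4) gives, for all $u$ and $v$,

$$|\langle v|\hat M_{ba}|u\rangle|\le\hbar^{-o(1)}e^{-\Lambda(t_b-t_a)/2},\qquad |A_0(t)|\ge\hbar^{o(1)}e^{-\Lambda t/2}.\tag{4.7}$$

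**Proposition.** *Let the orbit be regular and let $\tau$ be arbitrary. For all sufficiently small $\gamma$, and then all small $\hbar$,*

$$|\langle v|W_{ba}-\hat M_{ba}|u\rangle|\le\hbar^{1/2-\epsilon}e^{-\Lambda(t_b-t_a)/2}\tag{4.8}$$

*whenever $0\le a\le b\le n$ and $|u|,|v|\le\hbar^{1/2-2\gamma}$.*

*Proof.* Let $N=\lceil2\Lambda\tau\rceil+1$, and take $\gamma$ so small that $[(N+2)(4d+3)+2]\gamma<\epsilon$. For $0\le\ell\le N$ put $R_\ell=\hbar^{1/2-(\ell+2)\gamma}$, so that $r\ll R_\ell\ll\eta$. Define

$$\Delta_\ell=\max_{a\le b}\ \sup_{|u|,|v|\le R_\ell}e^{\Lambda(t_b-t_a)/2}\,|\langle v|W_{ba}-\hat M_{ba}|u\rangle| .$$

We bound $\Delta_\ell$ in terms of $\Delta_{\ell+1}$, starting from the identity

$$W_{ba}-\hat M_{ba}=\sum_{j=a+1}^b\hat M_{bj}(W_j-\hat M_j)W_{j-1,a}.\tag{4.9}$$

Take its matrix element with $|u|,|v|\le R_\ell$, and let $\Pi=\Pi_{B(R_{\ell+1})}$. We may insert $\Pi$ on both sides of $W_j-\hat M_j$ with negligible error. Indeed, a term containing $1-\Pi$ is negligible unless some chain with both ends in $B(3R_\ell)$ leaves $B(R_{\ell+1})$. Lemma 2 excludes such chains.

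Up to a negligible error, term $j$ is therefore

$$\iint_{|w|,|w'|\le R_{\ell+1}}\langle v|\hat M_{bj}|w'\rangle\,\langle w'|W_j-\hat M_j|w\rangle\,\langle w|W_{j-1,a}|u\rangle\,d\mu(w)\,d\mu(w').$$

The domain has measure $C(R_{\ell+1}/\sqrt\hbar)^{4d}$. The three factors are bounded as follows.

1. The first is at most $\hbar^{-\gamma}e^{-\Lambda(t_b-t_j)/2}$, by (4.7).
2. The second is at most $C\sqrt\hbar\,(R_{\ell+1}/\sqrt\hbar)^3$, by (4.2) and because $P|w\rangle-|w\rangle$ is negligible.
3. The third is at most $(\hbar^{-\gamma}+\Delta_{\ell+1})e^{-\Lambda(t_{j-1}-t_a)/2}$, by (4.7) and the definition of $\Delta_{\ell+1}$.

Negligible errors remain negligible after multiplication by $e^{\Lambda t/2}\le\hbar^{-\Lambda\tau/2}$. Summing over the $O(L)$ values of $j$ and using the choice of $\gamma$, we find for small $\hbar$

$$\Delta_\ell\le\zeta(1+\Delta_{\ell+1}),\qquad\zeta:=\frac{\hbar^{1/2-\epsilon}}{N+2}\le\hbar^{1/4}.$$

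All the operators are contractions, so $\Delta_N\le2\hbar^{-\Lambda\tau/2}\le2\zeta^{1-N}$. Iteration gives $\Delta_0\le N\zeta+\zeta^N\Delta_N\le(N+2)\zeta$, which is (4.8). ∎

Applying the Proposition with $\epsilon/2$ and using (4.7), we obtain for small $\hbar$

$$|\langle0|W_{n0}|0\rangle-A_0(t)|\le\hbar^{1/2-\epsilon}|A_0(t)|,\qquad t\le\tau L .\tag{4.10}$$

No restriction on $\tau$ has been used. At logarithmic times, linear growth can only be spoiled by paths that leave the tube and come back.

## 5 Growth until twice the log time barrier

### 5.1 The growth law: a proof

Let $\tau\lambda_1<1$, and choose $\delta+\gamma<(1-\tau\lambda_1)/2$. For a chain starting in $B(r)$ at time zero, (4.6) gives

$$|y_j|\le\big(e^{\lambda_1(t_j-t_{j-1})}+C\kappa^2\eta\big)|y_{j-1}|+C\kappa r .$$

Since $n\kappa^2\eta\to0$, it follows that for $j\le n/2$

$$|u_j|\le\hbar^{-o(1)}\,r\,e^{\lambda_1t_j}\le\hbar^{(1-\tau\lambda_1)/2-\gamma-o(1)}\ll\eta .$$

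By induction with Lemma 1, $U_{j0}|0\rangle$ lives on $B(\eta/2)$ for all $j\le n/2$. The same argument runs backward from time $n$, with $U_j^{-1}$ and $f_j^{-1}$. It shows that $U_{nj}^\dagger|0\rangle$ lives on $B(\eta/2)$ for all $j>n/2$.

We may therefore insert $P$ at every time in $A(t)=\langle0|U_{n0}|0\rangle$, acting on the ket in the first half and on the bra in the second. So $A(t)-\langle0|W_{n0}|0\rangle$ is negligible. By (4.7), $|A_0|$ is bounded below by a power of $\hbar$, and (4.10) proves Theorem 1. ∎

### 5.2 Why the time cannot be improved

Relocalization at an unstable equilibrium, and the logarithmic density of levels there, are known phenomena [19,20]. We derive (3.2) by counting levels, using time-averaged packets as in [13].

Put $T=\tau L$, and suppose that (3.2) fails along a sequence $\hbar\to0$. Then $|A(t)|\le L^{-3/2}$ for $\tau'L\le|t|\le T$. Theorem 1 covers $|t|\le\tau'L$. Together they give

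$$A(t)\,1_{|t|\le T}\longrightarrow(\cosh t)^{-1/2}\quad\text{in }L^1(\mathbb R).\tag{5.1}$$

The function $I(\omega)=\int e^{i\omega t}(\cosh t)^{-1/2}dt$ is positive on some interval $[-\omega_0,\omega_0]$. For $\omega$ in this interval define the even state

$$\Psi_g=\int_{-T/2}^{T/2}g(t)\,e^{i\omega t}e^{-iHt/\hbar}|0\rangle\,dt,\qquad g(t)=\cos(\pi t/T).$$

Integration by parts gives $(H/\hbar-\omega)\Psi_g=-i\Psi_{g'}$.

Extend $g$ and $g'$ by zero. The squared norm of $\Psi_g$ is the integral of $e^{i\omega s}A(s)$ against the autocorrelation of $g$. After division by $\|g\|_2^2$, this autocorrelation is bounded by one, is supported in $|s|\le T$, and tends to one at fixed $s$. The same is true for $g'$. By (5.1), uniformly in $\omega$,

$$\|\Psi_g\|^2=[I(\omega)+o(1)]\,\|g\|_2^2,\qquad\|\Psi_{g'}\|^2=[I(\omega)+o(1)]\,\frac{\pi^2}{T^2}\|g\|_2^2 .$$

So every $\omega\in[-\omega_0,\omega_0]$ lies within $(\pi+o(1))/T$ of an even-parity eigenvalue of $H/\hbar$. The interval then contains at least $(1-o(1))\,\omega_0T/\pi$ such eigenvalues.

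We now count them directly. They are the levels of the half line with a Neumann condition at $0$. A Dirichlet condition at $x=1$ changes the resolvent by an operator of rank one, and hence changes the count by $O(1)$.

On $[1,\infty)$, energies near zero have one simple turning point. The Bohr–Sommerfeld rule leaves $O(1)$ levels with $|E|\le\omega_0\hbar$.

On $[0,1]$, put $y=x/\sqrt\hbar$ and $E=\omega\hbar$. The equation becomes $\psi''+(y^2+2\omega)\psi=0$. By the Liouville–Green asymptotics, its even solution has

$$\frac1\pi\Big(\frac{Y^2}{2}+\omega\ln Y\Big)+O(1)$$

zeros in $[0,Y]$. Taking $Y=\hbar^{-1/2}$ and $\omega=\pm\omega_0$, Sturm's theorem gives $\omega_0L/\pi+O(1)$ levels in the interval.

The two counts force $\tau\le1$, a contradiction. This proves Theorem 2. ∎

## 6 Growth beyond the Ehrenfest time: a proof

We turn to the system (3.3), where $t=n$. Its coefficients are bounded, so the estimates of section 4.1 are uniform in the disorder, and $\Lambda$ is bounded by a constant. We take $\delta<\epsilon/2d$.

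### 6.1 Disorder that does not move the orbit

Expand kick $j$ around $q_{j-1}$. This rotates $(\alpha_{jk},\beta_{jk})$ by the angle $k\cdot q_{j-1}$, which depends only on $z_0$ and on earlier kicks. The rotated pairs are thus again independent and uniform in the disc, and independent of $z_0$. From now on $(\alpha_{jk},\beta_{jk})$ denotes the rotated pairs. Then

$$\tilde V_j(x)=\tilde V_{0,j}(x)+\sum_k\beta_{jk}(\sin k\!\cdot\!x-k\!\cdot\!x)+\alpha_j\cdot\Phi(x),\qquad\Phi_k(x):=\cos k\!\cdot\!x-1,\tag{6.1}$$

where $\tilde V_{0,j}$ is (2.2) for $V_0$ at $q_{j-1}$.

The force on the orbit is $-\nabla V_0(q_{j-1})-\sum_k\beta_{jk}k$. So the whole orbit is a function of $z_0$ and the $\beta$'s. In the co-moving frame, *the vector $\alpha_j$ enters $U_j$ and no other step*.

The Hessian of $\tilde V_j$ at zero is

$$S_j=\nabla^2V_0(q_{j-1})-\sum_k\alpha_{jk}kk^T .$$

The matrices $kk^T$, $k\in\mathcal K$, form a basis of the symmetric matrices. Hence $S_j$ has a bounded density supported in a bounded set. Along a line $S+\theta\,1$, some eigenvalue lies within $s$ of $2$ only for a set of $\theta$ of length at most $2ds$. It follows that the event

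$$\mathcal G=\big\{\|(2-S_j)^{-1}\|\le\eta^{-1/2}\ \text{ for all }j\le\tau L+3\big\}$$

satisfies $\mathbb P(\mathcal G^c)\le CL\eta^{1/2}$.

### 6.2 Two kicks suppress every returning amplitude

Let $\Theta=\Pi_S$ with $S=\{(q,p):\eta^2\le|q|\le\eta^{1/2}\}$. Integrating over $p$ shows that $\Theta$ is multiplication by a function of $x$, namely the indicator of this annulus smoothed by a Gaussian of width $\sqrt\hbar$. The function lies in $[0,1]$ and is negligible outside

$$\mathcal A=\{\eta^2/2\le|x|\le2\eta^{1/2}\}.$$

**Lemma 3.** *Let $\phi,\psi$ have norm at most one. They may depend on $z_0$ and on all coefficients except $\alpha_l$ and $\alpha_{l+1}$. Then*

$$\mathbb E\,|\langle\phi|U_{l+1}\Theta\,U_l\Theta|\psi\rangle|^2\le C\hbar^d\eta^{-4d}.\tag{6.2}$$

*Proof.* Absorb the last free flight into $\phi$. The kernel of the other free flight has modulus $(2\pi\hbar)^{-d/2}$. Up to a negligible term, the amplitude is

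$$F=\iint_{\mathcal A\times\mathcal A}\Gamma(y,x)\,e^{-i[\alpha_{l+1}\cdot\Phi(y)+\alpha_l\cdot\Phi(x)]/\hbar}\,dx\,dy .$$

Here $\Gamma$ does not involve $\alpha_l$ or $\alpha_{l+1}$, and $|\Gamma(y,x)|\le(2\pi\hbar)^{-d/2}|\phi(y)||\psi(x)|$. In particular $\|\Gamma\|_2^2\le(2\pi\hbar)^{-d}$.

The joint density of the coefficients of these two kicks is at most a constant times the density in which the $\alpha$'s are standard Gaussians and the $\beta$'s are uniform in $[-\sigma,\sigma]$, all independent. As $|F|^2\ge0$, it suffices to bound its Gaussian average over $\alpha_l,\alpha_{l+1}$ with everything else fixed. That average is

$$\langle\Gamma,(Z\otimes Z)\Gamma\rangle\le\|Z\|^2\,\|\Gamma\|_2^2,$$

where $Z$ is the operator on $L^2(\mathcal A)$ with kernel $\exp[-|\Phi(x)-\Phi(x')|^2/2\hbar^2]$.

For small $x,x'$, the product formula for a difference of cosines gives

$$|\Phi_k(x)-\Phi_k(x')|\ge c\,|k\cdot(x+x')|\,|k\cdot(x-x')|=c\,|k^T(xx^T-x'x'^T)k| .$$

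The $kk^T$ span the symmetric matrices, so

$$|\Phi(x)-\Phi(x')|\ge c\,\|xx^T-x'x'^T\|\ge c\,|x+x'|\,|x-x'| .$$

On $\mathcal A$, the larger of $|x\pm x'|$ is at least $|x|\ge\eta^2/2$. The kernel of $Z$ is therefore at most $\sum_\pm\exp(-c\eta^4|x\pm x'|^2/\hbar^2)$. Schur's test gives $\|Z\|\le C(\hbar/\eta^2)^d$, and (6.2) follows. ∎

The lemma asks nothing about the shapes of $\phi$ and $\psi$. For this reason we never need a semiclassical description of the state after it has left the tube.

### 6.3 The first exit from the tube

For $m\le\min(t,\tau L)$, telescoping gives the exact decomposition

$$A(t)=\langle0|U_{tm}W_{m0}|0\rangle+\mathcal R_{t,m},\tag{6.3}$$

$$\mathcal R_{t,m}=\sum_{j=0}^{m-1}\langle0|U_{tj}|\xi_j\rangle,\qquad\xi_j=(1-P)W_{j0}|0\rangle .$$

**Lemma 4.** *Uniformly in $m$ and in $t$, however large,*

$$\mathbb E\big[1_{\mathcal G}\,|\mathcal R_{t,m}|^2\big]\le CL^2\hbar^{d-4d\delta}.\tag{6.4}$$

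*Proof.* By Lemma 1, $\xi_j$ lives on a shell $c\eta\le|u|\le C\eta$. With other constants, this remains true during the next four steps. If $t-j<4$, the overlap with $|0\rangle$ is thus negligible.

Otherwise insert $1=\Theta+(1-\Theta)$ just before each of the steps $j+1,\dots,j+4$. This produces sixteen terms. Lemma 3 applies to every term with $\Theta$ in two consecutive places. We claim that on $\mathcal G$ all other terms are negligible.

Consider a sequence that starts in the shell and follows the classical maps up to jumps $O(r)$. Let $x_1,\dots,x_4$ be its positions at the four kicks. They are all $O(\eta)$, and the equations of motion give

$$x_{i+1}+x_{i-1}=(2-S_{j+i})x_i+O(\eta^2),\qquad i=2,3 .$$

The phase-space point before the third kick is $(x_3,x_3-x_2)+O(r)$, and it lies in the shell. Hence $|x_i|\ge c\eta$ for $i=2$ or $i=3$. On $\mathcal G$, one of the neighbours $x_{i\pm1}$ then has size at least $c\eta^{3/2}\gg\eta^2$.

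So two consecutive positions always lie in the annulus defining $\Theta$. By Lemma 1, a term without two consecutive factors $\Theta$ lives on the empty set after these four steps. Its norm is negligible, and the remaining evolution is unitary. This proves the claim. Summing at most $16m$ terms with the Cauchy–Schwarz inequality gives (6.4). ∎

Markov's inequality now yields

$$\mathbb P\big[\mathcal G\cap\{|\mathcal R_{t,m}|>\hbar^{d/2-\epsilon}\}\big]\le CL^2\hbar^{2\epsilon-4d\delta},\tag{6.5}$$

where the exponent is positive by the choice of $\delta$.

### 6.4 Proof of Theorem 3

**(a)** Take $m=t$ in (6.3). For almost every realization, (4.10) controls the first term once $\hbar$ is small enough. It therefore holds with probability tending to one. The second term is controlled by summing (6.5) over $t\le\tau L$ and adding $\mathbb P(\mathcal G^c)$.

**(b)** Work on the event $\tau\Lambda\ge d$. For $t\le(1-\epsilon)dL/\Lambda$, (4.7) gives $|A_0|\ge\hbar^{(1-\epsilon)d/2+o(1)}$. Part (a), with $\epsilon/4$ in place of $\epsilon$, shows that $A/A_0\to1$ uniformly on this range, in probability. The probability of the event tends to one as $\tau\to\infty$.

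**(c)** For $t\le\tau L$ the bound follows from (a), used with $\epsilon/4$, and from $G(t)=\Lambda t+o(L)$.

For $t>\tau L$, work on the event $\lambda_*\tau\ge4d$ and take $m=2\lfloor\tau L/2\rfloor$. The first term of (6.3) is at most $\|W_{m0}|0\rangle\|$. The chains relevant to this vector start in $B(r)$ and end in $B(C\eta)$. By Lemma 2 they satisfy

$$|u_{m/2}|\le\hbar^{-o(1)}(2r+C\hbar^{2d})<R_0=\hbar^{1/2-2\gamma}.$$

So we may insert $\Pi_{B(R_0)}$ at time $m/2$. Up to a negligible error, the Proposition and (4.7) give

$$\|W_{m0}|0\rangle\|\le\mu(B(R_0))\sup_{|w|\le R_0}|\langle w|W_{m/2,0}|0\rangle|\le C\hbar^{-(4d+1)\gamma}e^{-\Lambda m/4}.$$

Since $\Lambda\ge\lambda_*$, we have $e^{-\Lambda m/4}\le C\hbar^d$. For small $\gamma$ the norm is thus at most $\hbar^{d/2}$.

Now use (6.5) with $\epsilon/4$, and with $\delta$ chosen accordingly. It gives $|A(t)|\le2\hbar^{d/2-\epsilon/4}$ on our event, apart from a set whose probability tends to zero uniformly in $t$. Letting $\tau\to\infty$ proves (3.6).

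**(d)** For $V_0=0$ the matrices

$$M_j=J\,K(S_j),\qquad J=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad K(S)=\begin{pmatrix}1&0\\-S&1\end{pmatrix}$$

are bounded, independent and identically distributed. The support of $S_j$ has interior points.

The group generated by the support of $M_j$ contains $K(S'-S)$ for an open set of differences, and hence every $K(S)$. It then contains $J$, and also

$$K(1)JK(1)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Conjugation by this matrix gives all upper shears. Upper and lower shears generate $Sp(2d,\mathbb R)$.

By the theorem of Goldsheid and Margulis [21], bounded i.i.d. symplectic matrices whose support generates a Zariski-dense subgroup have $2d$ distinct exponents. Hence $\lambda_1>\dots>\lambda_d>0$, and $\Lambda<d\lambda_1$ for $d\ge2$. ∎

## 7 Comments on the results

### 7.1 The growth rate

For typical orbits in an ergodic component of positive Liouville measure, Pesin's formula [22] identifies $\Lambda$ with the Kolmogorov–Sinai entropy. If all exponents equal $\lambda$, the slope is $d\lambda$, in agreement with the many-particle estimate in [1].

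### 7.2 The role of the disorder

Theorem 3 involves no decoherence. Each realization is a unitary evolution of a pure state, and the average only shows that bad realizations are rare. The probabilities of $\mathcal G^c$ and of the event in (6.5) are bounded by positive powers of $\hbar$. By the Borel–Cantelli lemma, almost every fixed choice of kicks and initial point satisfies (3.4) for all sufficiently small $\hbar$ of the form $2^{-N}$.

### 7.3 What is not proved

After $dL/\Lambda$ we have only the lower bound (3.6), so we do not prove that the growth stops there. Theorem 3 uses independent kicks, and we do not know whether it extends to generic time-independent potentials. All constants depend on $d$, so no statement is made about the limit of a field theory.

## 8 Conclusions

Ref. [1] predicted that the unitary-invariant complexity grows at the Lyapunov rate until $L/2\lambda$. We have replaced this prediction by three theorems.

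1. Along every bounded regular orbit, $\mathcal C(t)=\sum_i\ln\cosh s_i(t)+O(\hbar^{1/2-\epsilon})$ until $(1-\epsilon)L/\lambda_1$. The slope is the sum of the positive exponents.
2. No longer time is possible in general, since in a double well the complexity collapses at $L/\lambda_1$.
3. In chaotic kicked systems with arbitrarily weak disorder, the growth continues until $(1-\epsilon)dL/\Lambda$. At any time beyond $dL/\Lambda$, the complexity is at least $(d-\epsilon)L$ with high probability.

At logarithmic times, nonlinear distortion of the packet does not end the linear growth. Only amplitude that leaves the classical orbit and returns can do so, and weak disorder holds this amplitude down to the size of an overlap between random states.
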